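# The growth condition in spectral Turán problems for hypergraphs: the sharp threshold, and results without it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zheng, Li and Fan proved that $\mathcal F$-free $k$-graphs of maximum $\alpha$-spectral radius have large minimum degree, provided an auxiliary extremal function satisfies a growth condition. We determine the optimal constant in this condition. With no growth condition, we prove the conclusion for every nondegenerate family and all orders $n$ outside a set with convergent reciprocal sum. For two broad classes of finite families we prove it for all large $n$. As an application, we solve the spectral Turán problem for disjoint unions of degree-stable hypergraphs, for every $\alpha>1$.

## 1. Introduction

Fix $k\ge2$ and $\alpha>1$, and put
$$\beta=k-k/\alpha,\qquad q=\alpha/(\alpha-1).$$
Write $x_S=\prod_{v\in S}x_v$. The $\alpha$-spectral radius of a $k$-graph $H$ is
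$$\lambda(H)=\max_{\|x\|_\alpha=1}P_H(x),\qquad\text{where } P_H(x)=k!\sum_{e\in E(H)}x_e .$$

Let $\mathcal H$ be a hereditary class of $k$-graphs, for instance the $\mathcal F$-free ones. Let $\mathrm{ex}(n)$ and $\Lambda_n$ be the maxima of $e(H)$ and $\lambda(H)$ over its $n$-vertex members. The ratio $\mathrm{ex}(n)/\binom nk$ is non-increasing, and we always assume that its limit $\pi$ is positive. We call an $n$-vertex $H\in\mathcal H$ *extremal* if $\lambda(H)=\Lambda_n$.

Let $\mathcal G_n(\varepsilon)$ be the set of $n$-vertex members of $\mathcal H$ with minimum degree at least $(1-\varepsilon)\pi\binom n{k-1}$. Let $\lambda(\mathcal G_n(\varepsilon))$ be the maximum of $\lambda$ on this set, or $0$ if the set is empty. Put
$$\varepsilon_n=\min\{\varepsilon\ge0:\text{ every extremal $n$-vertex $H$ lies in }\mathcal G_n(\varepsilon)\},\qquad u_n=\beta\pi n^{\beta-1}.$$
The *growth condition* is
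$$\lambda(\mathcal G_n(\varepsilon))\ge\lambda(\mathcal G_{n-1}(\varepsilon))+\theta u_n\quad\text{for all large }n.\tag{1}$$

A *pattern* $Q$ on $[l]$ is a set of $k$-multisets from $[l]$. Its *blow-up* with parts $V_1,\dots,V_l$ consists of all $k$-sets whose multiset of part indices lies in $Q$. Subgraphs of blow-ups are *$Q$-colourable*. Suppose that all $Q$-colourable $k$-graphs are $\mathcal F$-free. With respect to $Q$, the family $\mathcal F$ is

- *edge-stable* if $\mathcal F$-free $k$-graphs with $(\pi-o(1))\binom nk$ edges become $Q$-colourable after deleting $o(n^k)$ edges;
- *degree-stable* if, for some $\gamma>0$, all large $\mathcal F$-free $k$-graphs with minimum degree at least $(\pi-\gamma)\binom n{k-1}$ are $Q$-colourable.

Two vertices are *adjacent* if they lie in a common edge. A $k$-graph is *2-covering* if all its vertices are pairwise adjacent.

### Previous results

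Extending a criterion of Keevash, Lenz and Mubayi [2], Zheng, Li and Fan [1, Theorem 3.1] proved the following for $\mathcal F$-free $k$-graphs. If (1) holds with
$$\theta=1-\frac{\varepsilon\pi(\alpha-1)}{2k\alpha},$$
then $\varepsilon_n\le\varepsilon$ for all large $n$. The best results we know that avoid (1) are these.

- For general hereditary classes, $\varepsilon_n\le\varepsilon$ for *infinitely many* $n$. This comes from an eigenvector estimate of Nikiforov [3], as extended by Zheng, Li and Su [4].
- If $\mathcal F$ is degree-stable with respect to a pattern $Q$, then large extremal $k$-graphs are $Q$-colourable and $\varepsilon_n\to0$ [4].
- If all members of $\mathcal F$ are 2-covering, then the entries of a positive principal eigenvector of an extremal $k$-graph agree up to a factor $1+O(1/n)$ (Cooper, Desai and Sahay [5]).
- For $k=2$ and all $\alpha>1$, Zheng, Jin, Chen and Zhang [6] found the extremal graph for disjoint unions of colour-critical graphs of equal chromatic number. For related work on expansions of graphs, see Ni, Cheng, Wang and Kang [7].

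### New results

**Theorem 1 (sharp threshold).** Let $k\ge2$, $\alpha>1$ and $0<\varepsilon<1$.

(a) For any hereditary class, if (1) holds with some $\theta>(1-\varepsilon)^q$, then $\varepsilon_n\le\varepsilon$ for all large $n$.

(b) For every $\theta<(1-\varepsilon)^q$ there is a family $\mathcal F$ of $k$-graphs with $\pi>0$ that satisfies (1), but has $\Lambda_n>\lambda(\mathcal G_n(\varepsilon))$ for infinitely many $n$.

Since $(1-\varepsilon)^q<1-\varepsilon<1-\varepsilon\pi(\alpha-1)/(2k\alpha)$, part (a) strictly improves [1, Theorem 3.1]. Part (b) shows that (1) cannot simply be deleted from that theorem. It can nevertheless be deleted for almost all $n$, and for all large $n$ in two broad settings.

Call $\mathcal F$ *approximable* if $\mathcal F$-free $k$-graphs with $(\pi-o(1))\binom nk$ edges always differ in $o(n^k)$ edges from blow-ups with $o(n)$ parts. The pattern may depend on the $k$-graph. Every edge-stable or degree-stable family is approximable (see Section 4). By the Erdős–Simonovits stability theorem [10], so is every family of graphs with $\pi>0$.

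Call a $k$-graph $F$ *separable* if any two distinct non-adjacent vertices can be named $a,b$ so that, for some edge $e\ni a$, every $a$–$b$ path in the adjacency graph meets $e\setminus\{a\}$. Examples, all taken without isolated vertices, are:

- all 2-covering $k$-graphs;
- all $k$-graphs whose vertices of degree at least two are pairwise adjacent, including the expanded cliques, extensions, fans, generalized triangles and the book $F_7$ of [1, Section 4];
- all disjoint unions of these.

**Theorem 2 (no growth condition).**

(a) For every hereditary class, $\sum_n\varepsilon_n/n<\infty$. Hence, for each $\varepsilon>0$, the set $\{n:\varepsilon_n>\varepsilon\}$ has convergent reciprocal sum, and so has density zero.

(b) If $\mathcal F$ is finite and approximable, then $\varepsilon_n\to0$.

(c) If all members of $\mathcal F$ are separable and all but finitely many are 2-covering, then $\varepsilon_n=O(1/n)$. In fact, every extremal $H$ satisfies
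$$\delta(H)\ge k\,\mathrm{ex}(n)/n-O(n^{k-2}).$$

(d) If all members of $\mathcal F$ have at most $f$ vertices, then $\limsup\varepsilon_n\le1-\pi^{f-1}$.

Part (c) needs neither stability nor knowledge of $\pi$. It applies, for example, to disjoint copies of the tetrahedron $K_4^3$. Proposition 9 shows that for $k\ge3$ no general rate can be attached to "density zero" in (a). We do not decide whether $\varepsilon_n\to0$ for *every* finite family when $k\ge3$.

Let $K_t\vee G$ be obtained from $G$ by adding $t$ vertices and all $k$-sets that meet them. For a pattern $Q$ on $[l]$, put
$$p(w)=k!\sum_{E\in Q}\prod_i \frac{w_i^{E_i}}{E_i!},$$
where $E_i$ is the multiplicity of $i$ in $E$. Call $Q$ *regular* if it is invariant under all permutations of $[l]$, the vector $\mathbf c=(1/l,\dots,1/l)$ is the unique maximizer of $p$ on the simplex, and the Hessian of $p$ at $\mathbf c$ is negative definite on vectors with sum zero.

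**Theorem 3 (exact result).** Let $t\ge0$, and let each of $F_0,\dots,F_t$ be nondegenerate and degree-stable with respect to the same pattern $Q$. Let $F$ be their disjoint union. For every $\alpha>1$ and all large $n$, every extremal $F$-free $k$-graph is $K_t\vee G$ for some blow-up $G$ of $Q$. If $Q$ is regular, the part sizes of $G$ differ by at most one, so the extremal $k$-graph is unique.

The complete pattern $K_l^k$ with $l\ge k$ is regular. Indeed, Maclaurin's inequality gives the unique maximum, and the Hessian has zero diagonal and equal positive entries elsewhere. The patterns $\{1122\}$ and $\{112,122\}$ are also regular, since $p(\frac12+x,\frac12-x)$ equals $6(\frac14-x^2)^2$ and $3(\frac14-x^2)$ respectively.

Thus the case $t=0$ contains both pattern theorems of [1] for a single forbidden $k$-graph, and the case $k=2$ contains the main theorem of [6]. By known degree-stability results (see [1, Section 4], [9] and [11]), Theorem 3 also gives the unique extremal hypergraph for $t+1$ disjoint Fano planes, generalized fans, generalized triangles ($k=3,4$), or books $F_7$. Edge versions of such results are in [8].

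## 2. Adding and deleting a vertex

Asymptotic statements refer to sequences of $k$-graphs whose order $n$ tends to infinity. Implicit constants may depend on $k$, $\alpha$ and the class. The link of a vertex $v$ is $L(v)=\{e\setminus\{v\}:v\in e\in E(H)\}$, and we put
$$\tau(v)=\frac{|L(v)|}{\pi\binom n{k-1}}\le\frac1\pi,\qquad \rho=\rho(H)=\frac{\lambda(H)}{n^\beta}.$$

An *optimal weighting* of $H$ is a vector $y\ge0$ with $\sum_v y_v^\alpha=n$ and $P_H(y)=\rho n^k$. It satisfies $\sum_v y_v\le n$ and the Lagrange equations
$$\rho n^{k-1}y_v^{\alpha-1}=(k-1)!\sum_{S\in L(v)}y_S.\tag{2}$$

Put $\sigma=\frac1n\sum_v|y_v-1|$. Suppose $0\le y_v\le C$ for all $v$, where $C\ge1$. Telescoping gives $|y_S-1|\le C^{|S|-1}\sum_{v\in S}|y_v-1|$. Hence every $j$-graph $J$ on $V(H)$ with maximum degree $\Delta$ satisfies
$$\Big|\sum_{S\in E(J)}y_S-e(J)\Big|\le C^{j-1}\Delta n\sigma.\tag{3}$$

Call a sequence of members of $\mathcal H$ *near-extremal* if $\rho\ge\pi-o(1)$. Extremal $k$-graphs are near-extremal, because the constant vector gives
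$$\Lambda_n/n^\beta\ge k!\,\mathrm{ex}(n)/n^k\ge\pi-O(1/n).\tag{4}$$

The assertion $\rho\to\pi$ in the next lemma is Nikiforov's theorem [3].

**Lemma 4.** Let $H$ be near-extremal with optimal weighting $y$. For large $n$, all $y_v$ are at most $C:=(2/\pi)^{1/(\alpha-1)}$. Moreover,
$$\rho\to\pi,\qquad\sigma\to0,\qquad e(H)=(\pi+o(1))\binom nk,$$
and $y_v^{\alpha-1}=\tau(v)+o(1)$ uniformly in $v$.

*Proof.* The right side of (2) is at most $(\sum y_v)^{k-1}\le n^{k-1}$, and $\rho\ge\pi/2$ for large $n$. So $y_v\le C$.

Fix $\eta>0$. There is $M$ such that $e(G)\le(\pi+\eta)\binom{|V(G)|}k+M$ for all $G\in\mathcal H$. Form a random set $U$ by including each $v$ independently with probability $y_v/C$. Apply the bound to $H[U]$ and take expectations. With $\bar y=\frac1n\sum y_v\le1$, this gives
$$\rho n^k/C^k\le(\pi+\eta)(n\bar y/C)^k+k!M.$$
So $\rho\le(\pi+\eta)\bar y^k+o(1)$. As $\eta$ is arbitrary, $\rho\to\pi$ and $\bar y\to1$.

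The function $(z^\alpha-1-\alpha(z-1))/(z-1)^2$ extends to a positive continuous function on $[0,C]$. Let $c>0$ be its minimum. Then
$$c\sigma^2\le\frac cn\sum_v(y_v-1)^2\le\alpha(1-\bar y)\to0.$$
The remaining claims follow from (2) and (3), applied to $H$ and to its links. ∎

**Lemma 5.** Let $H$ be near-extremal with optimal weighting $y$.

(a) Uniformly in $v$, we have $\lambda(H-v)\ge\lambda(H)\big(1-\beta y_v^\alpha/n-O(n^{-2})\big)$. Consequently,
$$\lambda(H-v)\ge\lambda(H)-(\tau(v)^q+o(1))u_n.$$

(b) If $H^+$ is obtained by adding a vertex of degree $\tau\pi\binom n{k-1}$, then
$$\lambda(H^+)\ge\lambda(H)+(\tau^q-o(1))u_n.$$

*Proof.* (a) As in [1, 3], restrict $y$ to $H-v$. By (2),
$$\lambda(H-v)\ge\lambda(H)\,(1-ky_v^\alpha/n)(1-y_v^\alpha/n)^{-k/\alpha}.$$
Expand, and use $y_v\le C$, $y_v^\alpha=\tau(v)^q+o(1)$ and $\beta\lambda(H)/n=(1+o(1))u_n$.

(b) Give the new vertex weight $z=\tau^{1/(\alpha-1)}$. This is bounded, and $z\tau=z^\alpha=\tau^q$. By (3) and Lemma 4, the polynomial of $H^+$ takes the value $\rho n^k\big(1+(k\tau^q+o(1))/n\big)$. Dividing by $(n+\tau^q)^{k/\alpha}$ gives the claim. ∎

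Let $\xi_n\in[0,1]$ be the maximum of $1-y_v^\alpha$ over all extremal $n$-vertex $H$, all optimal weightings $y$ and all vertices $v$.

**Lemma 6.** We have
$$\log(\Lambda_n/\Lambda_{n-1})\le\beta(1-\xi_n)/n+O(n^{-2}),\tag{5}$$
$$\Lambda_n-\Lambda_{n-1}\le\big((1-\varepsilon_n)^q+o(1)\big)u_n.\tag{6}$$
Every extremal $H$ satisfies
$$\delta(H)\ge k\,\mathrm{ex}(n)/n-O(\xi_nn^{k-1}),\tag{7}$$
and therefore $\varepsilon_n=O(\xi_n+1/n)$.

*Proof.* Lemma 5(a) gives (5). If $\varepsilon_n>0$, some extremal $H$ has a vertex with $\tau(v)=1-\varepsilon_n$, and Lemma 5(a) gives (6). If $\varepsilon_n=0$, then (6) follows from (5).

In an optimal weighting of an extremal $H$, both $y_v$ and $y_v^{\alpha-1}$ are at least $1-\xi_n$. Since $\sum(y_v-1)\le0$, it follows that $\sigma\le2\xi_n$. By (2) and (3),
$$(k-1)!\,|L(v)|\ge\rho n^{k-1}-O(\xi_nn^{k-1}).$$
Now (4) gives (7). The last claim follows from $k\,\mathrm{ex}(n)/n\ge\pi\binom{n-1}{k-1}$. ∎

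## 3. Arbitrary hereditary classes

**Proof of Theorem 2(a).** By Lemma 4, the sequence $a_n=\log(\Lambda_n/n^\beta)$ converges. By (5),
$$\beta\xi_n/n\le a_{n-1}-a_n+O(n^{-2}).$$
Summing gives $\sum\xi_n/n<\infty$. By Lemma 6, $\sum\varepsilon_n/n<\infty$. ∎

**Proof of Theorem 1(a).** We use induction from one good value of $n$, a device also used in [6]. Suppose $n$ is large and $\varepsilon_{n-1}\le\varepsilon$. Then $\Lambda_{n-1}=\lambda(\mathcal G_{n-1}(\varepsilon))$, so (1) gives $\Lambda_n-\Lambda_{n-1}\ge\theta u_n$. By (6),
$$(1-\varepsilon_n)^q\ge\theta-o(1)>(1-\varepsilon)^q.$$
Hence $\varepsilon_n\le\varepsilon$. Theorem 2(a) supplies arbitrarily large starting values. ∎

## 4. Removing the growth condition for all large $n$

By Lemma 6, it suffices to enlarge an extremal $k$-graph efficiently by one vertex. We do this in two ways.

### Common links

We first check that stability implies approximability. Let $H$ be $\mathcal F$-free with $(\pi-o(1))\binom nk$ edges, and fix $\gamma>0$. Repeatedly delete a vertex of degree less than $(\pi-\gamma)\binom m{k-1}$, where $m$ is the current order. This stops after $o(n)$ steps, since after $cn$ steps the density would exceed $\pi$ by a positive constant. So degree-stability implies edge-stability.

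Under edge-stability, all but $o(n^k)$ edges of $H$ lie in a blow-up $B$ on $V(H)$. As $B$ is $\mathcal F$-free, $e(B)\le e(H)+o(n^k)$. So $H$ and $B$ differ in $o(n^k)$ edges. This also shows that $\pi$ equals the density of the class of $Q$-colourable $k$-graphs.

The next observation goes back to Erdős and Simonovits for graphs.

**Lemma 7.** Suppose all members of $\mathcal F$ have at most $f$ vertices. Let $v_1,\dots,v_f$ be distinct vertices of an $\mathcal F$-free $H$. Adding a vertex with link $\bigcap_iL(v_i)$ keeps $H$ $\mathcal F$-free.

*Proof.* A forbidden copy through the new vertex misses some $v_i$. Replacing the new vertex by $v_i$ gives a copy in $H$. ∎

**Proof of Theorem 2(b).** Let $f$ bound the orders of the members of $\mathcal F$, and let $H$ be extremal. By Lemma 4 and approximability, $H$ differs in $o(n^k)$ edges from a blow-up $B$ with $o(n)$ parts. By Lemma 4 and Markov's inequality, at least $n/2$ vertices satisfy, uniformly,
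$$\tau(v)=1+o(1)\quad\text{and}\quad|L_H(v)\triangle L_B(v)|=o(n^{k-1}).$$
Some $f$ of them lie in one part of $B$. Their links in $B$ differ in only $O(n^{k-2})$ sets, so their common link in $H$ has size $(\pi-o(1))\binom n{k-1}$.

Lemmas 7 and 5(b) give $\Lambda_{n+1}-\Lambda_n\ge(1-o(1))u_n$. By (6), $\varepsilon_{n+1}\to0$. ∎

**Proof of Theorem 2(d).** In an extremal $H$, a $(k-1)$-set lies on average in $(\pi+o(1))n$ links. By convexity, some $f$ vertices have a common link of size at least $(\pi^f-o(1))\binom n{k-1}$. Lemmas 7 and 5(b) give $\Lambda_{n+1}-\Lambda_n\ge(\pi^{(f-1)q}-o(1))u_n$. Now apply (6). ∎

### Splitting a vertex

Duplicating a vertex can create a forbidden subgraph. For separable families, a small loss in the link prevents this.

**Lemma 8.** Let $\mathcal F$ be as in Theorem 2(c), and let $H$ be $\mathcal F$-free. There are sets $D_v\subseteq L(v)$ with $\sum_v|D_v|=O(n^{k-1})$ and the following property. For each $v$, let $H^v$ be obtained by replacing $v$ with two non-adjacent vertices $v,v'$, each with link $L(v)\setminus D_v$. Then $H^v$ is $\mathcal F$-free.

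*Proof.* Let $f$ bound the orders of the members of $\mathcal F$ that are not 2-covering. We use the following fact about representative families (Monien [12]).

> Every family $\mathcal A$ of sets of size at most $f$ has a subfamily $\mathcal A'$ of size at most $1+f+\dots+f^j$ such that any set $X$ with $|X|\le j$ that is disjoint from some member of $\mathcal A$ is disjoint from some member of $\mathcal A'$.

To prove it for nonempty $\mathcal A$, choose $A_0\in\mathcal A$. If $j>0$, then for each $x\in A_0$ add the subfamily given by induction for $j-1$ and $\{A\in\mathcal A:x\notin A\}$. If $X$ meets $A_0$ in $x$, use that subfamily with $X\setminus\{x\}$.

Fix a $(k-1)$-set $S\subseteq V(H)$. Consider every choice of a member $F\in\mathcal F$ that is not 2-covering, disjoint sets $A,T\subseteq V(F)$, and a bijection $g:T\to S$. For each choice, apply the fact with $j=f$ to
$$\{\psi(A):\ \psi\text{ is an embedding of }F[A\cup T]\text{ in }H\text{ extending }g\}.$$
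Let $W_S$ be the union of all the sets selected. Then $|W_S|=O(1)$. Define
$$D_v=\{S\in L(v):v\in W_S\}.$$
We have $\sum_v|D_v|\le\sum_S|W_S|=O(n^{k-1})$.

Suppose $\phi$ embeds some $F\in\mathcal F$ in $H^v$. It must use both $v$ and $v'$, and their preimages are non-adjacent. Name these preimages $a,b$ and choose $e\ni a$ as in the definition of separability. By symmetry, assume $\phi(a)=v$ and $\phi(b)=v'$.

Put $T=e\setminus\{a\}$. Let $A$ be the component of $a$ in the adjacency graph of $F$ with $T$ removed, and let $B=V(F)\setminus(A\cup T)$. Then $b\in B$, and every edge of $F$ lies in $A\cup T$ or in $B\cup T$. The set $S=\phi(T)$ lies in $L(v)\setminus D_v$, so $v\notin W_S$.

The restriction of $\phi$ embeds $F[A\cup T]$ in $H$, and $\phi(A)$ is disjoint from $X=\phi(B\setminus\{b\})$. Hence there is an embedding $\psi$ of $F[A\cup T]$ in $H$ that agrees with $\phi$ on $T$ and has $\psi(A)\subseteq W_S\setminus X$. In particular, $v\notin\psi(A)$.

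Now use $\psi$ on $A\cup T$, use $\phi$ on $B\setminus\{b\}$, and send $b$ to $v$. This embeds $F$ in $H$, a contradiction. ∎

**Proof of Theorem 2(c).** Let $H$ be extremal with optimal weighting $y$. Extend $y$ to $H^v$ by $y_{v'}=y_v$. By (2) and the boundedness of $y$,
$$P_{H^v}(y)\ge\rho n^k+k\rho n^{k-1}y_v^\alpha-O(|D_v|).$$
Dividing by $(n+y_v^\alpha)^{k/\alpha}$ gives
$$\Lambda_{n+1}\ge\Lambda_n\big(1+\beta y_v^\alpha/n-O(|D_v|n^{-k}+n^{-2})\big).$$
Averaging over $v$ yields $\Lambda_{n+1}\ge\Lambda_n(1+\beta/n-O(n^{-2}))$. By (5), $\xi_{n+1}=O(1/n)$. Lemma 6 finishes the proof. ∎

## 5. Sharpness

**Proof of Theorem 1(b).** Put $\pi=k!/k^k$ and write $\mathcal G_n=\mathcal G_n(\varepsilon)$. Choose $b\in(0,1)$ with
$$\theta<1-b<(1-\varepsilon)^q,$$
and put $c=b\beta\pi/(k-1)$. Since $\beta<k$ and $\pi\le1/2$, we have $0<c<1$.

*The construction.* Take a partition $\mathcal V=(V_1,\dots,V_k)$ of $n$ vertices and a graph $R$ on $V_1$ with maximum degree at most $4$. Let $K(\mathcal V,R)$ consist of all transversals of $\mathcal V$, together with all $k$-sets that contain an edge of $R$. These *extra* edges form a $k$-graph with maximum degree $O(n^{k-2})$, and their number is
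$$e(R)\,n^{k-2}/(k-2)!+O(n^{k-2}).\tag{8}$$

Start with a large integer $n_0$. Given $n_{i-1}$, take a 4-regular graph of girth greater than $n_{i-1}$, which exists by [13]. Let $m_i$ be its order. Delete edges to obtain a graph $R_i$ with $\lfloor(1+c)m_i\rfloor$ edges, and put $n_i=km_i+1$.

Let $H_i^-=K(\mathcal V,R_i)$, with all parts of size $m_i$. Form $H_i$ by adding to $V_1$ a vertex whose link consists of exactly
$$\Big\lceil(1-\varepsilon)\pi\binom{n_i}{k-1}\Big\rceil-1$$
transversals of $V_2,\dots,V_k$. This is possible because $m_i^{k-1}\sim\pi\binom{n_i}{k-1}$.

Let $\mathcal H$ consist of all subgraphs of the $H_i$ and of those $K(\mathcal V,R)$ in which $R$ is a forest, with any number of isolated vertices added. This class is closed under subgraphs, so it is the class of $\mathcal F$-free $k$-graphs for some $\mathcal F$. By (8), its density is $\pi$.

*Computing $\lambda(\mathcal G_n)$.* Let $r_i(m)$ be the larger of $m$ and the maximum number of edges spanned by at most $m$ vertices of $R_i$. Then
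$$0\le r_i(m+1)-r_i(m)\le4,\qquad r_i(m)\le2m,$$
and $r_i(m)=m$ for $m\le n_{i-1}$. For $n_{i-1}\le n<n_i$, put $m=\lceil n/k\rceil$ and $h_n=r_i(m)/m$. We claim that
$$\lambda(\mathcal G_n)=\pi n^\beta+\big((k-1)h_n+o(1)\big)n^{\beta-1}.\tag{9}$$

For the lower bound, take a balanced partition with $|V_1|=m$. Let $R$ be a path or an induced subgraph of $R_i$, chosen so that $e(R)\ge r_i(m)-1$. Then $K(\mathcal V,R)\in\mathcal G_n$ for large $n$. Since $k!\prod|V_j|=\pi n^k-O(n^{k-2})$, the constant vector and (8) give the lower bound.

For the upper bound, let $G\in\mathcal G_n$ attain the maximum. It has no isolated vertex. It is not a subgraph of any $H_j$ with $j<i$, because of its order or, when $n=n_{i-1}$, its minimum degree. For $j>i$, any $n$ vertices of $R_j$ span a forest. So $G$ is a spanning subgraph of some $K(\mathcal V,R)$ with $e(R)\le r_i(|V_1|)$.

By the lower bound, $G$ is near-extremal. The edge count in Lemma 4 forces $|V_1|=n/k+o(n)$, so $e(R)\le r_i(m)+o(n)$. Let $y$ be an optimal weighting of $G$. The transversals contribute at most $k!(\sum y_v/k)^k\le\pi n^k$ to $P_G(y)$. By (3), (8) and Lemma 4, the extra edges contribute at most $k(k-1)e(R)n^{k-2}+o(n^{k-1})$. This proves (9).

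*Conclusion.* We have $h_n-h_{n-1}=O(1/n)$ unless $n$ is some $n_i$, in which case $h_n-h_{n-1}=-c+o(1)$. By (9),
$$\lambda(\mathcal G_n)-\lambda(\mathcal G_{n-1})=\begin{cases}(1-b+o(1))u_n&\text{if $n=n_i$ for some $i$,}\\(1+o(1))u_n&\text{otherwise.}\end{cases}$$
So (1) holds. For $n=n_i$, the $k$-graph $H_i^-$ attains the lower bound in (9) at order $n-1$. Lemma 5(b) therefore gives, for large $i$,
$$\lambda(H_i)\ge\lambda(\mathcal G_{n-1})+\big((1-\varepsilon)^q-o(1)\big)u_n>\lambda(\mathcal G_n).\qquad∎$$

**Proposition 9.** Let $k\ge3$ and $\omega(N)\to\infty$. There is a family $\mathcal F$ with $\pi>0$ such that, for infinitely many $N$, at least $N/\omega(N)$ integers $n\le N$ have $\varepsilon_n=1$.

*Proof.* The Lagrangian of $F$ is $\max_{\|x\|_1=1}P_F(x)$. Frankl and Rödl [14] showed that there is $\gamma\in(0,1)$, a *non-jump*, such that every finite family whose members all have Lagrangian greater than $\gamma$ has Turán density greater than $\gamma$.

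Forbid all $k$-graphs with at most $j$ vertices and Lagrangian greater than $\gamma$. The resulting class has density greater than $\gamma$, and at most $\gamma j^k/(k!\binom jk)$, which tends to $\gamma$. Passing to a subsequence gives subgraph-closed classes $\mathcal C_1\supset\mathcal C_2\supset\cdots$ with densities $\pi_1>\pi_2>\dots>\gamma$.

Choose $c_j>0$ with $\pi_{j+1}(1+c_j)^\beta<\pi_j$. Then choose $N_1<N_2<\cdots$ growing sufficiently fast. Let $\mathcal H$ consist, over all $j$, of the members of $\mathcal C_j$ with at most $N_j$ vertices, with any number of isolated vertices added. This class is subgraph-closed and has density at least $\gamma$.

Let $N_j<n\le(1+c_j)N_j$. An $n$-vertex $H\in\mathcal H$ without isolated vertices lies in $\mathcal C_{j+1}$. Lemma 4 and (4) give
$$\lambda(H)\le(\pi_{j+1}+o(1))n^\beta<(\pi_j-o(1))N_j^\beta\le\Lambda_n,$$
where the errors tend to zero as $N_j\to\infty$ with $j$ fixed. So $\varepsilon_n=1$ throughout this range. Finally, take $N=\lfloor(1+c_j)N_j\rfloor$, with $N_j$ large enough that $\lfloor c_jN_j\rfloor\ge N/\omega(N)$. ∎

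In particular, Nikiforov's eigenvector estimate does not extend from infinitely many $n$ to all large $n$, although a remark in [5] quotes it without that restriction.

## 6. Proof of Theorem 3

Let $\pi$ be the density of the class of $Q$-colourable $k$-graphs. By Section 4, each $F_i$ is approximable and has Turán density $\pi$. In particular, $0<\pi<1$. If $G$ is $Q$-colourable, then $K_t\vee G$ is $F$-free, because one of any $t+1$ disjoint subgraphs avoids $K_t$.

Put $f=|V(F)|$. In a large $F$-free $H$, choose disjoint copies of $F_0,F_1,\dots$ greedily until this fails. After padding, we obtain a set $W$ of exactly $f$ vertices such that $H-W$ is $F_i$-free for some $i$. This deletion step is also the starting point of [6]. It shows that $F$ has Turán density $\pi$ and is approximable.

From now on let $H$ be extremal. By Theorem 2(b), $\tau(v)\ge1-o(1)$ for every $v$. By Lemma 4, optimal weightings of $H$ are positive.

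**Claim.** If $|X|\le2f$ and $H-X$ is $F_j$-free for some $j$, then $H-X$ is $Q$-colourable, and $\tau(v)\le1+o(1)$ for all $v\notin X$.

Colourability follows from degree-stability. For the second statement, fix $\gamma>0$ and add to $H-X$ another $\lfloor\gamma n\rfloor$ vertices, each with link $L_{H-X}(v)$. The result is $Q$-colourable, so counting its edges gives
$$1+k\gamma\tau(v)\le(1+\gamma)^k+o(1).$$
Letting $\gamma\to0$ proves the claim.

Fix $\eta>0$ with $f((1+\eta)^q-1)<\pi^{-q}-1$, and let $Z=\{v:\tau(v)>1+\eta\}$. By the claim, $H-W$ is $Q$-colourable and $Z\subseteq W$.

**Step 1: $|Z|\ge t$.** Suppose $|Z|\le t-1$. Delete the vertices of $W$ one at a time. Each intermediate $k$-graph is near-extremal, and the values of $\tau$ change by $o(1)$. Lemma 5(a) and $\tau\le1/\pi$ give
$$\frac{\lambda(H)-\lambda(H-W)}{u_n}\le f+(t-1)(\pi^{-q}-1)+f\big((1+\eta)^q-1\big)+o(1).$$

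Now add to $H-W$ first $f-t$ copies of one of its vertices, and then, one at a time, $t$ vertices with complete links. The result $H'$ is $F$-free and has $n$ vertices. Lemma 5(b) gives
$$\frac{\lambda(H')-\lambda(H-W)}{u_n}\ge f+t(\pi^{-q}-1)-o(1).$$
By the choice of $\eta$, we get $\lambda(H')>\lambda(H)$, a contradiction.

**Step 2: the structure of $H$.** Choose $Z'=\{z_1,\dots,z_t\}\subseteq Z$, and suppose $H-Z'$ contains a copy of $F_0$. For $j=1,\dots,t$ in turn, let $X$ consist of $W\setminus\{z_j\}$ and the vertices of the copies already chosen. Then $|X|\le2f$ and $z_j\notin X$. Since $\tau(z_j)>1+\eta$, the claim shows that $H-X$ contains a copy of $F_j$. Together these copies form $F$, a contradiction.

So $H-Z'$ is $F_0$-free, and by the claim it is $Q$-colourable. Hence $H\subseteq K_t\vee G$ for a blow-up $G$ of $Q$ on $n-t$ vertices. Equality holds because $H$ is extremal and has a positive optimal weighting.

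**Step 3: balance.** Suppose $Q$ is regular. Let $n_1,\dots,n_l$ be the part sizes of $G$, and put $s_i=n_i/n$. The edge count in Lemma 4 gives $p(s)\to\pi=p(\mathbf c)$, so $s\to\mathbf c$.

An optimal weighting is constant on each part and on $K_t$. Indeed, averaging two unequal weights within one of these sets does not decrease $P_H$ and strictly decreases the norm. Let $y_i$ be the weight on part $i$, and put $w_i=s_iy_i$. Since $\sigma\to0$, we also have $w\to\mathbf c$.

Keep the bounded weight on $K_t$ fixed, and regard $(s,w)$ as real variables near $(\mathbf c,\mathbf c)$. The $j$-subsets of part $i$ have total weight
$$\binom{ns_i}j\Big(\frac{w_i}{s_i}\Big)^j=\frac{(nw_i)^j}{j!}\prod_{h=0}^{j-1}\Big(1-\frac h{ns_i}\Big).$$
Therefore
$$n^{-k}P_H(y)=p(w)+O(1/n),\qquad n^{-1}\|y\|_\alpha^\alpha=\sum_iw_i^\alpha s_i^{1-\alpha}+O(1/n).$$
In a fixed neighbourhood of $(\mathbf c,\mathbf c)$, the first and second derivatives of the error terms are also $O(1/n)$. So the function
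$$\Psi_n(s,w)=\log\frac{P_H(y)}{n^\beta\|y\|_\alpha^k}$$
converges there in $C^2$ to
$$\Psi(s,w)=\log p(w)-\frac k\alpha\log\sum_iw_i^\alpha s_i^{1-\alpha}.$$

Take a nonzero direction $(a,b)$ with $\sum a_i=\sum b_i=0$. By symmetry, the arguments of both logarithms have zero derivative in this direction at $(\mathbf c,\mathbf c)$. The second derivative of $\Psi$ there is thus
$$\frac1\pi\,b^{\mathsf T}\nabla^2p(\mathbf c)\,b-k(\alpha-1)l\sum_i(b_i-a_i)^2<0.$$
By compactness, for large $n$ the function $\Psi_n$ is strictly concave in all such directions, throughout a fixed ball around $(\mathbf c,\mathbf c)$.

Suppose $n_1\ge n_2+2$. Let $(s',w')$ be obtained from $(s,w)$ by exchanging the indices $1$ and $2$. By symmetry, $\Psi_n$ equals $\log\rho(H)$ at both points. By strict concavity, it is larger at
$$(s,w)+\frac{(s',w')-(s,w)}{n_1-n_2}.$$
This point describes a weighting of $K_t\vee G'$, where $G'$ is the blow-up with part sizes $n_1-1,n_2+1,n_3,\dots,n_l$. So $\lambda(K_t\vee G')>\lambda(H)$, a contradiction. Hence the part sizes differ by at most one. ∎

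## References

1. J. Zheng, H. Li, Y.-Z. Fan, Spectral Turán problems for nondegenerate hypergraphs, arXiv:2409.17679.
2. P. Keevash, J. Lenz, D. Mubayi, Spectral extremal problems for hypergraphs, *SIAM J. Discrete Math.* 28 (2014).
3. V. Nikiforov, An analytic theory of extremal hypergraph problems, preprint (2013); and Analytic methods for uniform hypergraphs, *Linear Algebra Appl.* 457 (2014).
4. J. Zheng, H. Li, L. Su, Spectral Turán-type problems for the $\alpha$-spectral radius of hypergraphs with degree stability, arXiv:2509.24354.
5. J. Cooper, D. N. Desai, A. Sahay, Principal eigenvectors and principal ratios in hypergraph Turán problems, arXiv:2401.10344.
6. J. Zheng, Y.-L. Jin, M.-Z. Chen, P.-L. Zhang, A degree-stability method for the $p$-spectral Turán-type problem for disjoint color-critical graphs, arXiv:2611.33921.
7. Z. Ni, D. Cheng, J. Wang, L. Kang, Spectral Turán problems for expanded hypergraphs, arXiv:2603.00428.
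8. J. Hou, H. Li, X. Liu, L.-T. Yuan, Y. Zhang, A step towards a general density Corrádi–Hajnal theorem, arXiv:2302.09849.
9. J. Hou, X. Liu, H. Zhao, A criterion for Andrásfai–Erdős–Sós type theorems and applications, arXiv:2401.17219.
10. M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in *Theory of Graphs* (Tihany, 1966), Academic Press, 1968.
11. Z. Füredi, M. Simonovits, Triple systems not containing a Fano configuration, *Combin. Probab. Comput.* 14 (2005); P. Keevash, B. Sudakov, The Turán number of the Fano plane, *Combinatorica* 25 (2005).
12. B. Monien, How to find long paths efficiently, *Ann. Discrete Math.* 25 (1985).
13. P. Erdős, H. Sachs, Reguläre Graphen gegebener Taillenweite mit minimaler Knotenzahl, *Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg* 12 (1963).
14. P. Frankl, V. Rödl, Hypergraphs do not jump, *Combinatorica* 4 (1984).
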